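# All meromorphic solutions of a class of nonintegrable equations of odd order and the reach of the Simple Equations Method (SEsM)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all solutions of $u_t+A(u)u_x+\beta u_{xxx}+M(u)\partial_x^nu=0$ that are meromorphic for all complex $x$ and locally in $t$. Here $n\ge5$ is odd, $\beta\ne0$, and $A$, $M$ are arbitrary polynomials with $M$ nonconstant. No ansatz and no growth condition is imposed. The solutions form five explicit families. Every solution with a moving pole is a single elliptic or degenerate elliptic traveling wave, so no equation of the class has a meromorphic multisoliton. The solitary wave that Vitanov constructed by SEsM is a degeneration of an elliptic wave, and this is the only solution in the whole class with moving poles of order greater than two.

## 1 Introduction

Nonlinear wave equations can rarely be solved in closed form, and several methods have been developed for the cases where they can. Inverse scattering [1] and Hirota's method [2] give the multisolitons of integrable equations. Expansions near a singular manifold [3] and Kudryashov's method of simplest equation [4] give particular solutions of nonintegrable ones. The Simple Equations Method (SEsM) [5–7] combines these substitutions in one scheme.

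In [5] Vitanov used SEsM with exponential functions to recover the multisolitons of the Korteweg–de Vries (KdV) equation. He then applied it to the family

$$u_t+\Big(\sum_{k=0}^l\alpha_ku^k\Big)u_x+\beta u_{xxx}+\gamma u^mu_{xxxxx}=0 \tag{1}$$

and obtained a solitary wave for $m=1$, $l=2$, under a constraint on the coefficients. Further particular cases are treated in [6]. A substitution does not show which solutions it has missed. In particular, these works leave open whether the two constructions can be combined to give multisolitons of Eq. (1).

Completeness results for traveling waves go back to Eremenko [8]. Suppose that an autonomous ordinary differential equation has one term of top degree and finitely many polar Laurent series. Then its meromorphic solutions are elliptic or degenerate elliptic; see the survey [9]. Demina and Kudryashov [10] treated in this way the Kawahara equation, which has $m=0$. The equations $P(f,f^{(k)})=0$ are now settled as well [11–13]. These theorems do not apply to Eq. (1) with $m\ge1$. The Laurent series of its traveling waves contain two arbitrary coefficients, and no pair of first integrals is available to fix them. The theorems also say nothing about solutions that are not traveling waves.

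Below we classify the meromorphic solutions of a class that contains Eq. (1) for all $l$ and all $m\ge1$, together with its analogues of every higher odd order. Individual solutions in the list can be found by substitution; the new result is that the list is complete. The idea of controlling arbitrary Laurent coefficients by small auxiliary functions is due to Halburd and Wang [14]; see also [15]. Logarithmic derivatives on polydiscs were estimated by Stoll [16].

Sect. 2 contains the theorem and its proof in seven steps. Sect. 3 gives the consequences for Eq. (1) and for SEsM. Sect. 4 contains concluding remarks.

## 2 The meromorphic solutions and their derivation

We consider

$$u_t+A(u)u_x+\beta u_{xxx}+M(u)\partial_x^nu=0,\qquad n\ge5\text{ odd},\quad\beta\ne0. \tag{2}$$

Here $A$ and $M$ are complex polynomials of degrees $l$ and $m\ge1$, and $\gamma$ is the leading coefficient of $M$. A *meromorphic solution* is a solution meromorphic on $\mathbb C\times\Omega$, where $\Omega$ is a disc in the $t$-plane. For a polynomial $R(u)$ put

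$$E_n[R]=\frac d{du}\Big(R\frac{d^2}{du^2}+\frac12R'\frac d{du}\Big)^{(n-1)/2}u .$$

If $u_x^2=R(u)$, then $\partial_x^nu=E_n[R]\,u_x$.

**Theorem.** *The nonconstant meromorphic solutions of Eq. (2) are exactly the nonconstant functions in the following list.*

**(I)** *$A=c-\frac\beta2R''-ME_n[R]$ for a polynomial $R$ of degree 3 or 4, and $u=F(x-ct)$ with $F'^2=R(F)$.*

**(II)** *$n=5$, $M=\gamma(u-u_0)$, $A=\alpha_0+\alpha_1(u-u_0)+\alpha_2(u-u_0)^2$ with $\alpha_2\neq0$, and*

$$u=u_0-\frac{1680\gamma}{\alpha_2}\Big[\wp^2(x-\alpha_0t-x_0;g_2,g_3)-\frac{g_2}{20}\Big],\qquad g_2=\frac{\alpha_1}{84\gamma},\quad g_3=-\frac{\alpha_2\beta}{3360\gamma^2}.$$

**(III)** *$A=c+\lambda M$, and $u$ solves $u_t+cu_x+\beta u_{xxx}=0$, $\ \partial_x^nu+\lambda u_x=0$.*

**(IV)** *$M=\gamma(u-u_0)$, $A=c+\lambda M$, and $u=u_0+w/(\gamma(t-t_0))$, where $w_t+cw_x+\beta w_{xxx}=0$, $\ \partial_x^nw+\lambda w_x=1$.*

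**(V)** *$l=1$ and $A(u)=(x-x_0)/(t-t_0)$.*

Substitution shows that these functions are solutions; for (II) this is done in Step 6. We prove that there are no others. The class (2) and the list are invariant under affine changes of $u$ and of $t$, and under Galilean transformations. We write

$$(z)_k=z(z+1)\cdots(z+k-1),\qquad [z]_k=z(z-1)\cdots(z-k+1).$$

### 1.) The splitting of the equation and the balance

Divide with remainder: $A=MB+A_0$, $\deg A_0<m$. Let $Q'=B$ and put

$$K=\partial_x^{n-1}u+Q(u),\qquad\Phi=K_x,\qquad G=u_t+A_0(u)u_x+\beta u_{xxx}.$$

Then Eq. (2) reads

$$M(u)\Phi+G=0. \tag{3}$$

By the identity theorem we may shrink $\Omega$. After affine changes we may assume that $\Omega\supset\{|t|\le1\}$, that no line $t=\mathrm{const}$ is polar, and that $u(0,0)\neq0,\infty$.

Near a generic point a polar curve is a graph $x=\phi(t)$. Put $y=x-\phi(t)$, and let $N$ be the order of the pole. Then $\Phi=-G/M=O(y^{-3})$, so $B(u)u_x$ must cancel the pole of $\partial_x^nu$. This gives the balance equation

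$$Nd=n-1,\qquad d=l-m. \tag{4}$$

In particular, there are no poles if $l\le m$.

### 2.) Growth estimates and a constancy principle

Write $u=q_1/q_0$ with coprime holomorphic functions and $q_0(0,0)=1$. Let $\langle\cdot\rangle_r$ be the mean over the torus $|x|=r$, $|t|=1-1/r$. Define

$$T(r)=2+\langle\log\max(|q_0|,|q_1|)\rangle_r,\qquad\Lambda=\frac{r'T(r')}{r'-r}\qquad(2\le r<r'\le r+1).$$

The function $T\geq2$ is continuous and nondecreasing. By Borel's lemma [17], the choice $r'=r+1/T(r)$ gives $\Lambda=O(rT(r)^2)$ outside a set of $r$ of finite measure.

Fix $k\ge n$ and put $H=1+\sum_{j=1}^k|\partial_x^ju/u|^{1/j}$ and $H_0=|u_t/u|$. The letter $C$ denotes constants independent of $r$ and $r'$.

**Lemma 1.** *(a) $\langle H^{1/2}+H_0^{1/2}\rangle_r\le C\Lambda^C$. (b) If $l>m$, then $\langle\log^+|u|\rangle_r\le C\log\Lambda$.*

*Proof.* Let $g(z)$ be meromorphic for $|z|\le r_2$, with $g(0)\ne0,\infty$, and let $\frac12\le r_1<r_2\le r_1+1$. In terms of the Nevanlinna characteristic put

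$$L=\frac{r_2\,\big(1+T(r_2,g)+T(r_2,1/g)\big)}{(r_2-r_1)^2}.$$

Differentiation of the Poisson–Jensen formula [17] for the circle of radius $(r_1+r_2)/2$ gives

$$|g^{(j)}/g|^{1/j}\le C\Big(L+\sum_i|z-z_i|^{-1}\Big),\qquad|z|\le r_1,$$

where the $z_i$ are the $O(L)$ zeros and poles inside that circle. Hence the square root of the left side has mean $O(L)$ on $|z|=r_1$. Also, the left side has $L^{3/2}$ norm $O(r_2^2L)$ on the disc $|z|\le r_1$.

Apply this to the slices $u(\cdot,t)$ with radii $r,r'$, and to the slices $u(x,\cdot)$ with radii $1-1/r,\ 1-1/r'$. For a slice, $T(r_2,g)+T(r_2,1/g)$ is at most twice the circle mean of $\log\max(|q_0|,|q_1|)$, minus $\log|q_0q_1|$ at the center of the slice. By subharmonicity, the mean of $L$ over $|t|=1-1/r$, respectively over any circle $|x|=\mathrm{const}\le r$, is at most $C\Lambda^C$. This proves (a).

For each $t$ let $I(t)$ be the area integral of $H^{3/2}+H_0^{1/2}$ over $|x|<r$. The same estimates and the concavity of the logarithm show that $\log(1+I(t))$ has mean $O(\log\Lambda)$ on $|t|=1-1/r$.

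If $l>m$, Eq. (2) gives $|u_x|\le C(H^n+H_0)$ wherever $|u|\ge C$. Put $\delta=1/(2n)$. On the set $|u|>\mu\ge C$ we obtain

$$|u_x/u|\le H^{1-\delta}\big(C(H^n+H_0)/\mu\big)^\delta\le C\mu^{-\delta}\big(H^{3/2}+H_0^{1/2}\big).$$

Fix $t$ and choose $\mu=C(1+I(t))^{1/\delta}$. Then the gradient of $\log\max(|u|,\mu)$ has area integral $O(1)$ over $|x|<r$. Integration along rays shows that the means of this function on $|x|=r$ and on $|x|=1$ differ by $O(1)$. Averaging over $t$ gives (b). ∎

**Lemma 2.** *Let $l>m$ and let $u$ be nonconstant. Then $u$ has poles. Let $Z$ be a polynomial with constant coefficients in $u$, $u_t$ and the $x$-derivatives of $u$. If $Z$ has no poles and takes only finitely many values on the polar curves of $u$, then $Z$ is constant.*

*Proof.* Suppose first that $u$ is rational in $x$. If its degree at $x=\infty$ were positive, $A(u)u_x$ would dominate the other terms of Eq. (2), because $l\ge m+1\ge2$. So $u$ and $Z$ are bounded at $x=\infty$. If $u$ had no poles, we would get $u_x=0$ and then $u_t=0$. The function $Z$ depends on $t$ only, and its values on a polar curve show that it is constant.

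Suppose now that $u$ is not rational in $x$. Replacing $Z$ by a product $\prod(Z-z_i)$, we may assume that $Z$ vanishes on the polar curves, and we must show that $Z\equiv0$. If $u$ has no poles, take $Z=1$.

If $Z\not\equiv0$, then by (4) $Z^{n-1}=q_0q$ with $q\not\equiv0$ holomorphic. The mean $\langle\log|q|\rangle_r$ is bounded below, so Lemma 1 gives

$$T(r)=2+\langle\log\max(|Z^{n-1}|,|Z^{n-1}u|)\rangle_r-\langle\log|q|\rangle_r\le C\log\Lambda .$$

Hence $T(r)=O(\log r)$ on an unbounded set. By Fatou's lemma, $u(\cdot,t)$ is rational for almost all $t$ with $|t|=1/2$. For uncountably many of these $t$ the degrees are bounded. So the corresponding Hankel determinants of the Taylor coefficients in $x$ vanish identically in $t$. By Kronecker's criterion $u$ is rational in $x$, a contradiction. ∎

### 3.) The case $l\le m$

Now $B=\lambda$ is constant and $u$ is holomorphic, so we take $q_0=1$. We have $|\Phi|\le C(H^n+H_0)$ everywhere: use Eq. (3) where $|u|$ is large, and the definition of $\Phi$ elsewhere.

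The function $|\Phi|^{1/(2n)}$ is plurisubharmonic. Lemma 1(a) on an intermediate torus therefore gives $|\Phi|\le C\Lambda^C$ for $|x|\le r$, $|t|\le1-1/r$. Integration of $\partial_x^nu+\lambda u_x=\Phi$ from $x=0$ gives $T(r)\le C(r+\log\Lambda)$. So $T(r)=O(r)$ on an unbounded set, and $\Phi$ is a polynomial in $x$. Consequently

$$u=p(x,t)+\sum_{k^{n-1}=-\lambda}c_k(t)e^{kx},$$

where $p$ is a polynomial in $x$, and the sum is absent if $\lambda=0$.

Let $m=1$, and translate $u$ so that $M=\gamma u$. If some $c_k\ne0$, the coefficient of $e^{kx}$ in Eq. (3) shows that $\Phi$ depends on $t$ only. If $u=p$, the same follows by comparing degrees. Applying $\partial_x^n+\lambda\partial_x$ to Eq. (3) gives $\Phi_t=-\gamma\Phi^2$. The two kinds of solutions of this equation give (III) and (IV).

Let $m\ge2$. We claim that $\Phi=0$. If $u=p$, this follows from $\deg G<m\deg p$.

Suppose that some $c_k\neq0$. All nonzero frequencies have the same modulus, so $e^{mkx}$ arises only as the $m$-th power of $e^{kx}$. Its coefficient gives $\gamma\Phi=-k\alpha$, where $\alpha$ is the coefficient of $u^{m-1}$ in $A_0$. If $\alpha\ne0$, only one $k$ occurs and $\deg p=1$. The part of Eq. (3) without exponentials then has degree exactly $m$ in $x$, which is impossible.

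Thus $\Phi=G=0$. If $A_0$ is constant, we obtain (III). If $e=\deg A_0\ge1$, the frequency $(e+1)k$ in $G$ shows that every $c_k$ vanishes. Then $\lambda=0$ and $A=A_0$. Comparison of degrees gives $e=\deg p=1$, and we obtain (V).

### 4.) The Laurent series

From now on $l>m$. Scale $u$ so that the leading coefficient of $B$ is $-(N+1)_{n-1}$. At a pole the leading coefficient of $u$ is then a $d$-th root of unity. We write it as $\tau^{-N}$, so that $\tau^{n-1}=1$, and put

$$\eta=\tau y,\qquad s=\tau^2,\qquad u=\eta^{-N}\Big(1+\sum_{j\ge1}a_j\eta^j\Big).$$

For $N\le2$ the number $s$ is determined by the pole, and we call it the *class* of the pole.

We have $K=\partial_\eta^{n-1}u+Q(u)$. The coefficient of $\eta^{j-N-n+1}$ in $K$ is $\chi(j)a_j$ plus a polynomial in the earlier coefficients, where

$$\chi(j)=[j-N]_{n-1}-(N+1)_{n-1}.$$

For $0<j<N+n-1$ the first product is smaller in modulus than the second, so $\chi(j)\ne0$. Hence there is a unique Laurent polynomial

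$$U=\eta^{-N}\Big(1+\sum_{0<j<N+n-1}\sigma_j\eta^j\Big)\qquad\text{with}\qquad U^{(n-1)}+Q(U)=O(1).$$

By uniqueness, $U$ contains only powers of $\eta^N$.

Since $K=O(y^{-2})$, we have $a_j=\sigma_j$ for $j<N+n-3$. The next two coefficients are determined by the terms $y^{-3}$ and $y^{-2}$ of $-G/M$, which involve only $\tau$ and $a_1$. Thus all $a_j$ with $j<N+n-1$ are independent of $t$, and

$$u_t=-\phi'u_x+O(y^{n-1}). \tag{5}$$

Since $n$ is odd, both $\Phi$ and $u\Phi$ are $x$-derivatives of differential polynomials. Therefore

$$\operatorname{Res}\Phi=\operatorname{Res}u\Phi=0. \tag{6}$$

**Lemma 3.** *If $N\le2$ and all poles have the same class, then $u$ belongs to (I).*

*Proof.* We first find a polynomial $\Gamma$ of degree $2/N$ such that $Y=u_{xxx}-\Gamma(u)u_x=O(y)$ at every pole. Note that $\operatorname{Res}Y=\operatorname{Res}uY=0$ for any $\Gamma$.

For $N=1$, choose $\Gamma$ to cancel the terms $y^{-4},y^{-3},y^{-2}$. The two residues then remove $y^{-1}$ and $y^0$. For $N=2$ we have $a_1=a_3=a_5=0$; when $n=5$, the last equality holds because $G/M$ has no term $y^{-2}$. So it suffices to cancel $y^{-5}$ and $y^{-3}$. In both cases $\Gamma$ depends only on $s$, $\sigma_1$, $\sigma_2$.

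By Lemma 2, $Y\equiv0$. Hence $u_x^2=R(u)$ with $R''=2\Gamma$, where the two lowest coefficients of $R$ may depend on $t$. Eq. (2) becomes

$$u_t+\big(A+\tfrac\beta2R''+ME_n[R]\big)u_x=0 .$$

By (5) the polynomial in brackets is bounded at a pole, so it equals $\phi'(t)$. Thus $u=F(x-\phi(t))$. Then $R$, and therefore $\phi'$, is independent of $t$. ∎

### 5.) The case $N(m-1)\ge2$

Here $\Phi=-G/M=O(1/y)$, so $\Phi$ has no poles by (6).

Suppose that $(N,m)\ne(3,2)$. Then $\Phi$ vanishes at the poles of $u$. For $N=1$ this follows from $\operatorname{Res}u\Phi=0$. For $N\ge2$ we have $a_1=0$, and a constant term in $G/M$ can come only from $u_{xxx}/M\asymp y^{N(m-1)-3}$.

By Lemma 2, $\Phi=G=0$. The leading terms of $G$ now give $N\deg A_0=2$ and determine $s$. So Lemma 3 applies.

Let $(N,m)=(3,2)$. Then $\Phi$ takes finitely many nonzero values at the poles, so it is a constant $\Phi_0\neq0$. The condition $\operatorname{Res}\Phi=0$ shows that $A_0$ is constant. As $K$ is holomorphic and $3\mid n+2$, the nonzero $a_j$ with $j\le n+2$ all have $3\mid j$.

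In the equation $G+\Phi_0M=0$, the term $y^{-4}$ gives $\phi'=A_0$. By (5), the term $y^{n-3}$ then gives $([n]_3+120)a_{n+3}=0$. So $a_{n+3}=0$, and $K$ has no term $y^1$. This contradicts $K_x=\Phi_0\ne0$.

### 6.) Test functions for $m=1$ and for $(N,m)=(1,2)$

These are the remaining cases. For $m=1$ we translate $u$ so that $M=\gamma u$. In both cases a Galilean transformation makes $A_0(0)=0$.

For $m=1$, the condition $\operatorname{Res}\Phi=0$ gives

$$\phi'=\kappa s. \tag{7}$$

The constant $\kappa$ is the same for all poles, because the residue involves only $a_1=\sigma_1$ and $a_2=\sigma_2$. It vanishes for $N\ge3$.

For $m=2$, the same condition says that the slope of $A_0$ is a fixed multiple of $s$. If the slope is nonzero, Lemma 3 applies. Otherwise $A_0=0$, and $\operatorname{Res}u\Phi=0$ again gives (7).

By (5) and (7),

$$\Phi=\tau^3\Psi+O(y^{mN+n-1}),\qquad\Psi=\frac{\kappa u_\eta-\beta u_{\eta\eta\eta}}{M(u)}\sim\frac{\beta(N)_3}{\gamma}\,\eta^{-\nu},\qquad\nu=3-N(m-1).$$

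The error term affects none of the coefficients used below. Thus $K_\eta=s\Psi+\dots$, and with $J=mN+n-3$ we obtain

$$a_j=\sigma_j\quad(j<J),\qquad a_J=\sigma_J+\varepsilon s,\qquad\varepsilon\ne0. \tag{8}$$

So the class of a pole first appears in $a_J$. We now build a function that detects it.

Let $\mathcal N$ be one of the products of derivatives specified below. Each has a pole of order $n-1$, and each produces the factor $\tau^{n-1}=1$ when written in terms of $\Psi$ and $\eta$. Substituting $U$ for $u$ in this expression gives a series in $\eta^N$. So there is a polynomial $\Pi$ of degree $d$ with $\mathcal N[U]-\Pi(U)=O(\eta^N)$. Put

$$V=\mathcal N-\Pi(u).$$

Changing $a_j$ by $e$ multiplies $\Pi(u)$, $u_x$ and $\partial_x^k\Phi$ by $1+\theta e\eta^j+O(\eta^{j+1})$. The respective values of $\theta$ are

$$d,\qquad-\frac{j-N}N,\qquad-\rho_j\frac{[j-\nu]_k}{[-\nu]_k},\qquad\text{where }\ \rho_j=m+\frac{[j-N]_3}{(N)_3}.$$

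Let $D_j$ be the sum of the values $\theta$ over the factors of $\mathcal N$, minus $d$. Then (8) gives

$$V=c_*D_J\,s\,\eta^{mN-2}+O(\eta^{mN-1}),\qquad c_*\ne0, \tag{9}$$

with the same $c_*$ at all poles.

*The case $(N,m)=(1,2)$.* Take $\mathcal N=u_x\,\partial_x^{n-5}\Phi$. Then

$$D_J=-(n-2)-\tfrac12(n-3)\rho_J-(n-1)<0 .$$

By (9) and Lemma 2, $V$ is constant. So all poles have the same class, and Lemma 3 applies.

*The case $m=1$.* Take $\mathcal N=\partial_x^{n-4}\Phi$. Then

$$D_J=\frac{2\rho_J\,(N-1)_{n-4}}{(n-2)!}-\frac{n-1}N,\qquad\rho_J=1+\frac{(n-3)(n-4)(n-5)}{N(N+1)(N+2)} .$$

Its values are as follows.

| $N$ | $D_J$ |
|---|---|
| $1$ | $-(n-1)$ |
| $2$ | at most $\frac13+\frac{n-5}{12}-\frac{n-1}2<0$ |
| $3$ | $\frac{(n-4)(n^2-18n+5)}{30(n-2)}\ne0$ |
| $4$ | $\frac{(n-5)(n-9)(n+2)}{120}$ |
| $\ge5$ | at least $\frac{n-1}3-\frac{n-1}N>0$ |

For $(N,n)=(4,9)$ we take $\mathcal N=\Phi_x^2$ instead. Then $\rho_J=2$ and $D_J=\frac{28}3-2\ne0$.

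If $N=2$, then $V$ is constant by Lemma 2, and Lemma 3 applies as before. If $N\ge3$, then $V$ vanishes at all poles. So $V\equiv0$, and (9) forces $D_J=0$. This leaves only $(N,n)=(4,5)$.

In that case $\kappa=0$, so $u_t\equiv0$ by (5) and Lemma 2. Put $W=-\gamma K/(60\beta)=y^{-2}+\dots$. Eq. (3) and the identity $V\equiv0$ become

$$u'''=60W'u,\qquad W''=6u-g_2/5$$

for some constant $g_2$. Elimination of $u$ gives $W^{(5)}=60W'W''+12g_2W'$.

The indicial polynomial of this equation at a double pole is $(j+1)(j-2)(j-6)(j^2-13j+60)$. So $W$ is determined by its coefficients of $y^0$ and $y^4$. The solutions $\wp(y;g_2,g_3)+\mathrm{const}$ realize all values of these two coefficients. Hence, after undoing the scaling, $u=a(\wp^2-g_2/20)$ for some $a\neq0$.

For this function

$$u'''=60\wp'u,\qquad u^{(5)}=a\wp'\,(3360\wp^3-336g_2\wp-120g_3).$$

Dividing Eq. (2) by $u\wp'$ gives

$$\gamma a(3360\wp^3-336g_2\wp-120g_3)+2a\wp\big(\alpha_1+\alpha_2a(\wp^2-g_2/20)\big)+60\beta=0 .$$

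The coefficients of $\wp^3$, $\wp$ and $1$ vanish exactly for the values in (II).

### 7.) The case $N=m=1$

By Lemma 3 it remains to exclude the occurrence of two or more classes. Suppose that they occur.

Consider the product $\prod_s(u_t+\kappa su_x)$ over the $(n-1)/2$ possible classes. By (5) and (7) it is $O(y^2)$ at every pole, so it vanishes identically. Hence all poles move with one speed, which forces $\kappa=0$ and $u_t=0$. Thus

$$\beta u'''=-\gamma uK'. \tag{10}$$

Now $J=n-2$. The relation $K_\eta=s\Psi$ shows that $a_{n-2}-\sigma_{n-2}$ and $a_{n-1}-\sigma_{n-1}$ are fixed multiples of $s$. We use $1/u$ as local coordinate at a pole. From (8) we get

$$u'^2=\mathcal R(u)=s\mathcal R_0(u)+\omega s^2u^{6-n}+O(u^{5-n}),\qquad\omega=-2(n-1)\varepsilon\ne0, \tag{11}$$

where $\mathcal R_0=u^4+\dots$ is a fixed series. The polynomial part of $\mathcal R$ depends only on $s$. After division of $V$ by a constant, we have at all poles

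$$V=sw+O(y),\qquad w=u-h, \tag{12}$$

with a fixed constant $h$.

**(a) Exactly two classes $s_1$, $s_2$ occur.** Put

$$f=\frac{V-s_2w}{s_1-s_2},\qquad g=w-f,\qquad Z=fg.$$

The function $f$ has simple poles at the poles of class $s_1$ and vanishes at those of class $s_2$. The function $g$ behaves in the opposite way. So $Z$ is entire and $Z\not\equiv0$.

*The function $Z$ is constant.* For rational $u$ this holds because $Z$ is bounded. For transcendental $u$ we use Nevanlinna theory in one variable [17].

Dividing Eq. (2) by $u'$ and applying the lemma on the logarithmic derivative shows that the proximity function of $u$ is $S(r,u)$. Call a set of poles *thin* if its counting function is $S(r,u)$, and *thick* otherwise. A differential polynomial in $u$ with a thin set of poles is a small function. A small function that vanishes on a thick set is zero. Since $Z$ is small, $T(r,f)=T(r,g)+S(r,u)$, so both classes are thick.

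At every pole $w=\eta^{-1}+b+\sigma_2\eta+\dots$, with $b=\sigma_1-h$. At the poles of class $s_1$ we have $w''=P(w)+O(1)$ for a fixed cubic $P=2s_1w^3+\dots$. Therefore

$$X=f''-P(f)-6s_1Zf$$

is entire, and hence small. At a pole of class $s_2$ with parameter $\tau$ we have $f=Z/g=Z\cdot(\eta-b\eta^2+\dots)$. So there

$$X=2\tau Z'-2bs_2Z-P(0).$$

If both $\tau$ and $-\tau$ occur on thick sets, both of these relations are identities, and $Z'=0$.

Otherwise only one sign occurs on a thick set, and $Y=g'+\tau(g-b)^2$ is small. On that set $Y=3\tau(\sigma_2-Z)$. On a thick set of poles of class $s_1$ with parameter $\tau_1$, we have $Y=\tau_1Z+\tau b^2$. Both relations are identities, so $(3\tau+\tau_1)Z$ is constant. Since $|\tau|=|\tau_1|=1$, so is $Z$.

*The contradiction.* We now have $w=f+Z/f$ and $w'=(f-g)f'/f$. At the poles of class $s_1$, (11) shows that $f'^2$ equals a fixed quartic in $f$ up to $O(y)$. At the poles of class $s_2$ we have $f=0$ and $f'^2=s_2Z^2$. By Lemma 2, $f'^2$ is a quartic in $f$. Hence

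$$(f'/f)^2=\Theta_0(w)+(f-g)\Theta_1(w)$$

with polynomials $\Theta_0$, $\Theta_1$ and $\deg\Theta_1\le1$. Put $\Delta=(f-g)^2=w^2-4Z$. The series (11) for the two classes are

$$\mathcal R_{1,2}=\Delta\big(\Theta_0\pm\Theta_1\sqrt\Delta\big),\qquad\sqrt\Delta=w-\frac{2Z}w-\frac{2Z^2}{w^3}-\dots$$

Here $\deg\Theta_1=1$, because $s_1\ne s_2$.

If $s_1+s_2=0$, then (11) gives $\Delta\Theta_0\sim\omega s_1^2w^{6-n}$. This is impossible for a polynomial divisible by $\Delta$, since $6-n\le1$.

If $s_1+s_2\ne0$, then $n\ge7$, and (11) gives $s_2\mathcal R_1-s_1\mathcal R_2=O(1/w)$. So $\Theta_1\sqrt\Delta$ is a polynomial up to $O(w^{-3})$. But its coefficient of $w^{-2}$ is a nonzero multiple of $Z^2$, a contradiction.

**(b) At least three classes occur.** Then $n\ge7$. We form a second test function $\tilde V$ from $\tilde{\mathcal N}=\Phi\,\partial_x^{n-7}\Phi$. The formulas of Step 6 give

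$$D_{n-2}=-(n-1),\qquad D_n=\frac{2\rho_n}{n-2}-(n-1),$$

$$\tilde D_{n-2}=-2\rho_{n-2}-(n-1),\qquad\tilde D_n=-\rho_n\Big(1+\frac{(n-3)(n-4)}{12}\Big)-(n-1).$$

Since $\rho_n>\rho_{n-2}>0$, we have

$$D_n/D_{n-2}<1<\tilde D_n/\tilde D_{n-2}.$$

Normalize $\tilde V$ as in (12), so that $\tilde V=s(u-\tilde h)+O(y)$. By Lemma 2, $V-\tilde V$ is constant. The coefficient of $\eta$ in $V$ is $a_nD_n/(\varepsilon D_{n-2})$ plus a fixed affine function of $s$, and similarly for $\tilde V$. The two coefficients are equal, so $a_n$ is a fixed affine function of $s$. Consequently, at every pole,

$$K=s\Big(-\frac{3\beta}\gamma u^2+k_1u\Big)+k_0(s)+\frac{k_{-1}(s)}u+\dots,$$

$$V=s(u-h)+\frac{v_1(s)}u+\dots,\qquad u''=sP_0(u)+O(1/u).$$

Here $k_1$ is a fixed constant, $P_0=2u^3+\dots$ is a fixed cubic, $k_0$ is affine in $s$, and $k_{-1}$, $v_1$ depend only on $s$.

We can therefore choose polynomials $\ell_1,\ell_2,\ell_3$ of degree at most one and a constant $\mu$ so that $K-\ell_1V$ and $u''-\ell_2K-\mu V-\ell_3$ have no poles. Their values at the poles of $u$ depend only on $s$. By Lemma 2, after adjusting $\ell_3$,

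$$K=\ell_1(u)V+\mathrm{const},\qquad u''=\ell_2(u)K+\mu V+\ell_3(u). \tag{13}$$

The leading coefficients of $\ell_1$ and $\ell_2$ are $-3\beta/\gamma$ and $-2\gamma/(3\beta)$. Differentiate the second identity and use (10) and the first identity. The result is

$$\Big[\Big(\ell_2+\frac\gamma\beta u\Big)\ell_1+\mu\Big]\frac{dV}{du}=p_1(u)V+p_2(u)$$

with fixed polynomials $p_1$, $p_2$. The bracket has degree two, so it is not zero.

The expansions $V_1,V_2,V_3$ of $V$ in $1/u$ at poles of three distinct classes solve this one linear equation of first order. Hence $V_3=\theta V_1+(1-\theta)V_2$ for a constant $\theta$. By (13), the same relation holds for the three expansions of $u''=\mathcal R'/2$. By (11), the coefficients of $u^3$ and $u^{5-n}$ give

$$s_3=\theta s_1+(1-\theta)s_2,\qquad s_3^2=\theta s_1^2+(1-\theta)s_2^2 .$$

Thus $\theta(1-\theta)(s_1-s_2)^2=0$, and two of the classes coincide. This contradiction completes the proof of the Theorem. ∎

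## 3 Exponential functions and the nonintegrable equation of fifth order

### 3.1 Solutions built from several exponentials

For $\lambda\ne0$, family (III) consists of the functions

$$u=c_0+\sum_{k^{n-1}=-\lambda}c_k\exp\big(kx-(ck+\beta k^3)t\big)$$

with arbitrary constant coefficients. In (IV), $w$ is such a sum plus $(x-ct)/\lambda$. For $\lambda=0$ both families are polynomial in $x$. These are solutions on invariant subspaces in the sense of Galaktionov and Svirshchevskii [18]. They are the only meromorphic solutions in which exponentials with different velocities occur together.

**Corollary.** *A meromorphic solution of Eq. (2) that has finite limits as $x\to\pm\infty$ on the real axis, for $t$ in an interval, is constant or a single traveling wave. In particular, Eq. (2) has no multisoliton solution that is a rational function of exponentials.*

*Proof.* The functions (III)–(V) are exponential polynomials in $x$. Such a function has finite limits at both ends of the real axis only if it is constant. The functions (I) and (II) are traveling waves. ∎

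For $M=0$ and $l=1$, Eq. (2) is the KdV equation. The Corollary shows that the multisoliton construction of [5] fails after the addition of any term $M(u)\partial_x^nu$ of the kind considered here, however small its coefficients are.

### 3.2 The complete answer for Eq. (1)

Let $n=5$, $M=\gamma u^m$, $m\ge1$ and $\beta\gamma\alpha_l\ne0$. For $R=\sum_{j=0}^4 r_ju^j$ we have

$$E_5[R]=120r_4^2u^4+120r_4r_3u^3+\big(60r_4r_2+\tfrac{45}2r_3^2\big)u^2+(30r_4r_1+15r_3r_2)u+12r_4r_0+\tfrac92r_3r_1+r_2^2 .$$

The Theorem gives the following nonconstant meromorphic solutions.

| Degrees | Solutions |
|---|---|
| $l-m=2$ or $4$ | family (I), exactly when $A=c-\frac\beta2R''-\gamma u^mE_5[R]$ |
| $l=2$, $m=1$ | family (II), for all values of the coefficients |
| $l-m=1$, $m\ge2$ | none |
| $l-m=3$ or $l-m\ge5$ | none |
| $l\le m$ | families (III)–(V), when $A$ has the required form |

The equations for the $r_j$ are triangular. For $m=1$, every polynomial $A$ of degree five gives exactly two quartics $R$. Every $A$ of degree three gives two one-parameter families of cubics, with $r_0$ free.

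The third row shows that the balance equation of SEsM is not sufficient for the existence of a meromorphic solution. For $l=m+1$ the balance allows a polynomial of degree four in a Riccati function for every $m$, but such a solution exists only for $m=1$.

### 3.3 The solitary wave

The elliptic function in (II) degenerates when $g_2^3=27g_3^2$, that is, when

$$400\,\gamma\alpha_1^3=567\,\alpha_2^2\beta^2 .$$

In this case put $g_2=\mu^4/12$ and $g_3=-\mu^6/216$, so that

$$\alpha_1=7\gamma\mu^4,\qquad9\alpha_2\beta=140\gamma^2\mu^6. \tag{14}$$

Let $v=1/(1+e^{\mu(x-\alpha_0t-x_0)})$. After a shift of $x_0$ we have $\wp=\mu^2(\frac1{12}-v+v^2)$, and (II) becomes

$$u=\frac{70\gamma\mu^4}{\alpha_2}\Big(-\frac1{15}+4v-28v^2+48v^3-24v^4\Big).$$

This is the profile found in [5]. The amplitude, the wave number and the value of $\alpha_1$ printed there disagree with this formula and with (14) for general coefficients, and they should be replaced by the values above. The constraint on the coefficients is needed only for the degeneration, since the wave (II) exists without it.

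## 4 Concluding remarks

For the class (2), the exact solutions within reach of any meromorphic substitution are now known. Each solution with moving poles is a polynomial of degree at most two in a solution of one simple equation $F'^2=R(F)$ with $\deg R\le4$. More simple equations add only the families (III)–(V). Among all odd orders and all polynomial coefficients, moving poles of order greater than two occur only in family (II).

The proof uses that $\beta\ne0$, that $M$ is nonconstant and that $n$ is odd. The excluded cases are not classified here. The Theorem also makes no statement about solutions with branch points or natural boundaries in the complex $x$-plane, which may still be smooth on the real axis.
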